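# Heron laws and existence conditions for polygons in Hermitian symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** A triangle in the complex projective or hyperbolic plane exists exactly when its sides and its symplectic area satisfy one inequality. We solve the corresponding problem in arbitrary rank, where each side is a vector, and for polygons with any number of sides. Compact, flat and non-compact spaces are treated together through a curvature label $\kappa$, and the exceptional spaces are included. In the compact case the perimeter is assumed shorter than a great circle.

The paper contains: 1) a sharp bound for the symplectic area as a sum of areas of plane polygons, 2) an exact formula for the largest area with arbitrary prescribed sides, 3) necessary and sufficient existence conditions on sides and area in every space not of tube type, and 4) the consequences for triangles, for geometric phases in Grassmannians, and for closed curves.

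## 1. Introduction

Ortega and Santander [1] derived the trigonometry of the rank-one spaces of Hermitian type from a single group equation. In the complex projective and hyperbolic planes a triangle is determined by its three sides and its symplectic area, which in quantum mechanics is a geometric phase. One outcome of their equations is the condition under which these four quantities belong to an actual triangle. They proposed the Grassmannians of higher rank as the next objective, on the way to arbitrary symmetric spaces.

In rank $r$ the $i$-th side of a polygon is a vector $\lambda_i=(\lambda_{i1}\ge\dots\ge\lambda_{ir}\ge0)$. In a Grassmannian its entries are twice the principal angles. The symplectic area $\mathcal S$ is still a single number. Our task is to decide *which sides and which symplectic area can occur together*. The answer has three parts.

*First*, every $n$-gon satisfies
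$$|\mathcal S|\le\sum_{j=1}^r H(\lambda_{1j},\dots,\lambda_{nj}).$$
Here $H$ is the largest area of a plane $n$-gon whose sides are at most the given numbers. This is the best possible bound when the sides are bounded from above (Theorem 1).

*Second*, when the sides are prescribed exactly, the largest area $A(\lambda)$ is attained by a product of polygons inscribed in higher-rank analogues of circles, horocycles and hypercycles. This gives a formula for $A(\lambda)$ in terms of Horn's eigenvalue problems (Theorem 2).

*Third*, in a space not of tube type, a polygon with sides $\lambda$ and area $\mathcal S$ exists if and only if $|\mathcal S|\le A(\lambda)$ (Theorem 3). This covers the Grassmannians of $p$-planes in $\mathbb C^{p+q}$ with $p<q$, and their duals.

Section 2 reviews earlier results and Section 3 describes the spaces. Section 4 derives the conditions satisfied by an extremal polygon, and Section 5 solves them. The two Heron laws are proved in Section 6 and the existence theorem in Section 7. Section 8 treats special cases.

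## 2. A review on existence conditions and symplectic area

For a real label $\nu$ put $C_\nu(x)=\cos\sqrt\nu\,x$, $S_\nu(x)=\sin(\sqrt\nu\,x)/\sqrt\nu$ and $T_\nu=S_\nu/C_\nu$, with the usual meaning when $\nu\le0$. Let $M_\kappa$ be the simply connected surface of curvature $\kappa$.

In the complex plane of holomorphic curvature $\kappa=\pm1$, Brehm [2] found the existence condition for a triangle with sides $s_1,s_2,s_3$. With $C_i=C_\kappa(s_i/2)$, and with his shape invariant expressed through the symplectic area [3], it reads
$$1-C_1^2-C_2^2-C_3^2+2C_1C_2C_3\cos(\mathcal S/2)\ge0. \tag{2.1}$$
It says that $|\mathcal S|$ is at most the area of the triangle with the same sides in $M_\kappa$.

In higher rank, sides and area have been studied separately. Domic and Toledo [4] and Clerc and Ørsted [5] proved the bound $|\mathcal S|<r\pi$ for triangles in the non-compact case. Formulas for $\mathcal S$ in terms of the vertices are given in [6, 7]. Neretin [8] obtained inequalities among the principal angles of three subspaces.

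For the sides alone we shall use a theorem of Kapovich, Leeb and Millson [9]:

> **(KLM)** Let $G/K$ be of non-compact type, with tangent space $\mathfrak p$. The sets of side vectors of closed $n$-gons in $G/K$ and in $\mathfrak p$ coincide, and they depend only on the Weyl group acting on a Cartan subspace.

The spectra of Hermitian matrices with sum zero are described by Horn's inequalities [10, 11]. The spectra of unitary matrices with product one are described by the inequalities of Agnihotri–Woodward and Belkale [12, 13].

In $M_\kappa$ it is classical that a polygon of largest area with given sides is inscribed in a curve of constant curvature; see [14, 15]. Our method extends this idea. For smooth loops, the problem of prescribed holonomy was studied by Montgomery [16]. To our knowledge, the joint range of vector sides and symplectic area has not been determined before in higher rank.

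## 3. The family of Hermitian spaces and their polygons

Let $X$ be an irreducible Hermitian symmetric space of rank $r$, of compact type ($\kappa=1$) or non-compact type ($\kappa=-1$), or else the tangent space $V$ of such a space ($\kappa=0$). Let $G$ be the connected group of holomorphic isometries and $K$ the isotropy group of the origin $o$. For $\kappa=0$ we take $G=K\ltimes V$. The symplectic form is $\omega(v,w)=\langle \mathrm iv,w\rangle$.

### 3.1 Frames and tripotents

We use the following standard facts [17, 18].

**(F1)** Each tangent space contains distinguished orthonormal $r$-tuples $(e_j)$, called *frames*, and $G$ acts transitively on them. Permuting the $e_j$ or multiplying them by phases gives another frame. The complex span of a frame is tangent to a totally geodesic complex submanifold $M_\kappa^r$, called a *polydisc*; this fixes the scale of the metric. Motions of the factors of a polydisc extend to elements of $G$. Every vector is $\sum\lambda_je_j$ for some frame, with unique $\lambda_1\ge\dots\ge\lambda_r\ge0$.

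**(F2)** The real span of a frame is a Cartan subspace, and its Weyl group $W$ consists of the signed permutations. The positive roots are $\varepsilon_j\pm\varepsilon_l$, $2\varepsilon_j$ and $\varepsilon_j$, with multiplicities $a$, $1$ and $2b$. The space is *of tube type* if $b=0$. The other compact spaces are the complex Grassmannians with $p<q$, the spaces $SO(4r+2)/U(2r+1)$, and $E_6/Spin(10)U(1)$. For these, $b\ge1$ and $a$ is even.

**(F3)** A sum $c$ of $m$ members of a frame is a *tripotent of rank $m$*. For $v=\sum\lambda_je_j$ and $\rho>0$, the tripotent $\sum_{\lambda_j=\rho}e_j$ depends only on $v$ and $\rho$.

A tripotent has Peirce subspaces $V_2(c)$ and $V_0(c)$. The first contains the members of $c$, and the second contains the rest of the frame. Both are unchanged when the members are multiplied by phases. They are tangent to the factors of a totally geodesic complex product $X_2(c)\times X_0(c)$. The factor $X_2(c)$ is irreducible of tube type and rank $m$, and $X_0(c)$ has rank $r-m$. The same holds for several tripotents formed from disjoint parts of one frame.

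**(F4)** In tube type, choose a tripotent $e$ of maximal rank. Then $V=J\oplus\mathrm iJ$ for a simple Euclidean Jordan algebra $J$ with unit $e$, and the frames with sum $e$ are the Jordan frames of $J$. For $\kappa=-1$, $X$ is the tube $\{x+\mathrm iy: x\in J,\ y\in\mathcal C\}$ over the positive cone $\mathcal C$, and $\omega=d\operatorname{tr}(y^{-1}dx)$.

The tripotents of maximal rank form the Shilov boundary $\Sigma$ of the bounded domain $\mathcal D=\{v:\lambda_1<1\}$. Automorphisms of $\mathcal D$ extend holomorphically past $\overline{\mathcal D}$ and preserve $\Sigma$. The Jordan determinant satisfies $|\Delta|=1$ on $\Sigma$, and $\Delta(\sum z_je_j)=\Delta(\sum e_j)\prod z_j$ for every frame.

We write $J_m$ for the Jordan algebra of $X_2(c)$ when $c$ has rank $m$. For Grassmannians and their duals, $J_m$ consists of the Hermitian $m\times m$ matrices, and $\Sigma=U(m)$.

### 3.2 Sides and symplectic area

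If the shortest geodesic $[0,1]\to X$ from $x$ to $y$ has velocity $\sum\lambda_je_j$, put $d(x,y)=(\lambda_1,\dots,\lambda_r)$. A polygon $P=(x_1,\dots,x_n)$, with $n\ge3$ and $x_{n+1}=x_1$, has sides $\lambda_i=d(x_i,x_{i+1})$. We regard $\lambda=(\lambda_{ij})$ as a matrix with $n$ rows and $r$ columns. The symplectic area $\mathcal S(P)$ is the integral of $\omega$ over a surface spanning $P$.

For $\kappa=1$ we always assume
$$\lambda_{i1}<\pi\ \text{ for all } i,\qquad \sum_i\lambda_{i1}<2\pi. \tag{3.1}$$
At generic points the first entry of $d(x,\cdot)$ has differential $\langle\cdot,e_1\rangle$. By Kostant's convexity theorem, $|\langle v,e_1\rangle|$ is at most the first entry of $v$. Hence, under (3.1), the polygon stays in the contractible cell where the first entry of $d(x_1,\cdot)$ is less than $\pi$. We take the spanning surface in this cell. Other choices change $\mathcal S$ by multiples of $4\pi$.

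In all cases $\mathcal S$ is a smooth real-valued invariant function of the vertices, and it is additive on products. An antiholomorphic isometry of $X$ preserves the sides and changes the sign of $\mathcal S$.

## 4. The compatibility conditions for an extremal loop

Let $\varphi_1,\dots,\varphi_n$ be smooth $W$-invariant functions on $\mathbb R^r$. Each extends to a smooth $K$-invariant function on $V$ [19], so $\varphi_i(\lambda_i)$ is a smooth function of the vertices. For $\sigma\in\{0,1\}$ we look for the critical points of
$$F=\sigma\mathcal S-\sum_i\varphi_i(\lambda_i).$$

Consider one side $\gamma$, and drop its index. Its velocity is $\sum\lambda_je_j$, with the frame parallel along $\gamma$. Moving the endpoints produces a Jacobi field $Y$, and $y_j=\langle Y,\mathrm ie_j\rangle$ satisfies $y_j''+\kappa\lambda_j^2y_j=0$. The side therefore contributes to the variation of $\mathcal S$ the amount
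$$\int_0^1\omega(Y,\gamma')\,dt=-\sum_jT_\kappa(\lambda_j/2)\,\big(y_j(0)+y_j(1)\big).$$
With $\mu_j=\partial_j\varphi(\lambda)$, the variation of $\varphi$ is $\sum_j\mu_j\langle Y(1)-Y(0),e_j\rangle$. This is clear when the $\lambda_j$ are distinct and positive, and follows in general by continuity.

Collecting the terms at each vertex, $P$ is critical exactly when there are vectors $w_i\in T_{x_i}X$ such that, along the $i$-th side,
$$w_i=\sum_j\big(\mu_j-\mathrm i\sigma T_\kappa(\lambda_j/2)\big)e_j,\qquad w_{i+1}=\sum_j\big(\mu_j+\mathrm i\sigma T_\kappa(\lambda_j/2)\big)e_j. \tag{4.1}$$
The two sets of coefficients have the same moduli. This suggests a definition.

**Definition.** Let $k\ge0$. A polygon in a tube-type space of rank $m$ is *$k$-cyclic* if there are tripotents $c_i$ of rank $m$ at its vertices with the following property. Along each side there is a parallel frame in which the velocity is $\sum\lambda_je_j$, with $\lambda_j\ge0$, and
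$$c_i=\sum_je^{-\mathrm i\alpha_j}e_j,\qquad c_{i+1}=\sum_je^{\mathrm i\alpha_j}e_j,\qquad \sin\alpha_j=k\,T_\kappa(\lambda_j/2),\qquad 0\le\alpha_j\le\pi. \tag{4.2}$$
The polygon is *acute* if all $\alpha_j\le\pi/2$.

**Proposition 1.** *A critical polygon of $F$ lies in a totally geodesic product $X_0\times\prod_hX_h$, where the $X_h$ are of tube type, and its projection to each $X_h$ is $k_h$-cyclic.*

*(a) If $\sigma=1$, then $k_h>0$, all side entries in $X_h$ are positive, and the projection to $X_0$ is a point. If all $\mu_j\ge0$, the projections to the $X_h$ are acute.*

*(b) If $\sigma=0$, then $k_h=0$. There is at least one factor $X_h$ unless all $\mu_j$ vanish on all sides.*

*Proof.* Write $\mu_j+\mathrm i\sigma T_\kappa(\lambda_j/2)=\rho_je^{\mathrm i\alpha_j}$. By (4.1) and (F3), $w_i=\sum_h\rho^hc_i^h$, where the distinct numbers $\rho^h>0$ and the ranks of the tripotents $c_i^h$ do not depend on $i$. On each side the tripotents $c^h$ satisfy (4.2), with $k_h=\sigma/\rho^h$ and the sums restricted to $\rho_j=\rho^h$.

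Put $X_h=X_2(c_1^h)$ and $X_0=X_0(\sum_hc_1^h)$. The first side is tangent to their product, so it lies in the product. Peirce subspaces are unaffected by phases, so the tangent spaces of the factors at $x_2$ are the Peirce subspaces of the $c_2^h$. Continuing around the loop proves the first statement.

For (a), note that $\varphi$ is even in each variable, so $\rho_j=0$ exactly when $\lambda_j=0$. The remaining assertions are immediate. ∎

We call the projections to the $X_h$ the *blocks* of the polygon.

## 5. Cyclic polygons

### 5.1 Cycles and three Horn problems

A *cycle* in $M_\kappa$ is an oriented curve of constant geodesic curvature $k\ge0$. Put $\nu=\kappa+k^2$. If $\nu>0$, the cycle is a circle whose radius $R$ satisfies $S_\kappa(R)=\nu^{-1/2}$, with $R\le\pi/2$ on the sphere. If $\nu\le0$, it is a horocycle, a hypercycle or a line.

Consider an arc of signed length $\ell$, taking $|\ell|\le\pi/\sqrt\nu$ on a circle. Its chord $s$, and its signed angle $\alpha$ with the chord, are given by
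$$S_\kappa(s/2)=|S_\nu(\ell/2)|,\qquad \tan\alpha=k\,T_\nu(\ell/2),\qquad|\alpha|\le\pi/2. \tag{5.1}$$
Put $\theta=\sqrt\nu\,\ell$ if $\nu>0$, and $\theta=0$ otherwise. Define
$$\tau_k(\ell)=\frac{\theta-2\alpha}{\kappa}\quad(\kappa\ne0),\qquad \tau_k(\ell)=\frac{\sin k\ell}{2k^2}\quad(\kappa=0,\ k>0), \tag{5.2}$$
and $\tau_0=0$ for $\kappa=0$. On a circle, $\theta$ is the central angle. By Gauss–Bonnet, $\tau_k$ is then the signed area of the triangle formed by the chord and the centre.

For a Jordan algebra $J$ of rank $m$, we define a space $Y_\nu$ and say when $\ell\in\mathbb R^m$ is a *step* from $y$ to $y'$ in it:

- For $\nu>0$, $Y_\nu=\Sigma$. We require $y=\sum f_j$ and $y'=\sum e^{\mathrm i\sqrt\nu\ell_j}f_j$ for some frame, with $|\ell_j|\le\pi/\sqrt\nu$.
- For $\nu=0$, $Y_\nu=J$. We require $y'-y$ to have eigenvalues $\ell_j$.
- For $\nu<0$, $Y_\nu=\mathcal C$. We require a linear automorphism of $\mathcal C$ that takes $y$ to $e$ and takes $y'$ to an element with eigenvalues $e^{\sqrt{-\nu}\,\ell_j}$.

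Let $\mathcal H_\nu(J)$ be the set of arrays $(\ell_{ij})$ formed by the $n$ steps of a closed loop in $Y_\nu$.

For $\nu\le0$, (KLM) shows that $\mathcal H_\nu(J)$ is Horn's cone for $m\times m$ matrices, whatever $J$ is. In particular $\sum\ell_{ij}=0$. For $\nu>0$ and Hermitian matrices, $\mathcal H_\nu(J)$ is described by the inequalities of [12, 13].

**Lemma 2.** *Let the space be of tube type, with Jordan algebra $J$. A $k$-cyclic polygon determines an array $\ell\in\mathcal H_\nu(J)$ whose chords are its side entries, and*
$$\mathcal S=\sum_{i,j}\tau_k(\ell_{ij}).$$
*If the polygon is acute, all $\ell_{ij}\ge0$. Conversely, for each $\ell\in\mathcal H_\nu(J)$ there is a polygon with these sides and this area, provided the chords satisfy (3.1) when $\kappa=1$.*

*Proof.* Look at one factor $M_\kappa$ of the polydisc of a side. By plane geometry, (4.2) says that $e^{-\mathrm i\alpha_j}e_j$ at the start and $e^{\mathrm i\alpha_j}e_j$ at the end are unit tangents of one cycle of curvature $k$. The arc joining them is non-negative if $\alpha_j\le\pi/2$.

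*Case $\nu>0$.* In the polydisc of the $i$-th side, the points $\exp_{x_i}(R\,\mathrm ic_i)$ and $\exp_{x_{i+1}}(R\,\mathrm ic_{i+1})$ both equal the product of the centres of these circles. So all vertices give the same point $z$. Hence $x_i=\exp_z(Ry_i)$ with $y_i\in\Sigma$, and the arcs form a step from $y_i$ to $y_{i+1}$. Conversely, this formula turns any loop in $\Sigma$ into a polygon.

Each triangle $(z,x_i,x_{i+1})$ lies in a polydisc and has area $\sum_j\tau_k(\ell_{ij})$. Adding the triangles gives the area formula. For $\kappa=1$ this determines $\mathcal S$ only modulo $4\pi$. To remove the ambiguity, shrink $R$ to $0$ with the $y_i$ fixed. The sides decrease, so (3.1) persists, and both sides of the formula tend continuously to $0$.

*Case $\kappa=-1$, $k\le1$.* In the tube model consider the submanifold $J+\mathrm ie$ if $k=1$, and $e^{\mathrm i\phi}\mathcal C$ with $\cos\phi=k$ if $k<1$. It is homogeneous under real translations in the first case, and under linear automorphisms of $\mathcal C$ in the second. It carries an invariant field of tripotents of maximal rank, tangent to the lines in the direction $e$, respectively to the rays from $0$.

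By (F1) we may assume that $(x_1,c_1)$ belongs to this field. Suppose $(x_i,c_i)$ does, and move $x_i$ to $\mathrm ie$, respectively to $e^{\mathrm i\phi}e$. By (F4), the polydisc of the side is $\{\sum z_jf_j:\operatorname{Im}z_j>0\}$ for a Jordan frame $(f_j)$. The cycles in its factors are horizontal lines, respectively rays. So $(x_{i+1},c_{i+1})$ also belongs to the field, and the arcs form a step in $Y_\nu$. The same description gives the converse.

The primitive $\operatorname{tr}(y^{-1}dx)$ of $\omega$ is invariant under the groups just used, and it equals $\sum dx_j/y_j$ on the polydisc. In the upper half-plane, the integral of $dx/y$ along the chord of such an arc is $2\alpha=\tau_k(\ell)$. This proves the area formula.

*Case $\kappa=k=0$.* All $c_i$ equal one tripotent $e$, and the sides lie in the Lagrangian subspace $J$. The claims are then immediate. ∎

### 5.2 A winding inequality

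The next lemma is a form of the positivity of the Maslov index.

**Lemma 3.** *Consider a closed loop in $\Sigma$ with steps $\sum_jf_j\to\sum_je^{\mathrm i\theta_{ij}}f_j$, where the frame depends on $i$ and all $\theta_{ij}\ge0$. If all $m$ angles of one step are positive, then $\sum_{i,j}\theta_{ij}\ge2\pi m$.*

*Proof.* Join consecutive points by the arcs $y(t)=\sum e^{\mathrm it\theta_{ij}}f_j$. The argument of $\Delta(y)$ increases by $\sum\theta_{ij}$ around the loop. By homotopy, the same is true of $\Delta(gy)$ for every $g$ in the connected automorphism group of $\mathcal D$.

Each arc extends holomorphically to $\operatorname{Im}t\ge0$ with values in $\overline{\mathcal D}$. There $|\Delta(gy)|\le1$, with equality for real $t$. By the Cauchy–Riemann equations, $\arg\Delta(gy(t))$ is non-decreasing along every arc.

Now let $g$ act by Möbius maps on the factors of the polydisc of the distinguished step. We can choose these maps so that each of the $m$ coordinates sweeps an angle greater than $2\pi-\epsilon$. That step alone then contributes more than $m(2\pi-\epsilon)$. Let $\epsilon\to0$. ∎

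## 6. The Heron laws for any Hermitian symmetric space

### 6.1 The plane area function

For $R>0$, with $R<\pi/2$ if $\kappa=1$, put
$$\theta(s,R)=2\arcsin\min\Big(1,\frac{S_\kappa(s/2)}{S_\kappa(R)}\Big),\qquad u(R)=\int_0^R\frac{S_\kappa(t)}{C_\kappa(t)^2}\,dt,$$
and define
$$H(s_1,\dots,s_n)=\int\Big(\sum_i\theta(s_i,R)-2\pi\Big)_+du(R). \tag{6.1}$$
Under (3.1) this function is finite, continuous and non-decreasing in each variable.

Let $\tau(s,R)$ be the area of the isosceles triangle with legs $R$ and apex angle $\theta(s,R)$. Then
$$\tau(s,R)=\int_0^R\theta(s,t)\,du(t)-u(R)\,\theta(s,R). \tag{6.2}$$
Indeed, both sides vanish for $R\le s/2$. For larger $R$ we have $\sin\alpha=T_\kappa(s/2)/T_\kappa(R)$ and $\tan\alpha=C_\kappa(R)\tan(\theta/2)$. Differentiating at fixed $s$ gives $d\theta=2C_\kappa(R)\,d\alpha$. Since $\kappa u=1/C_\kappa-1$, (5.2) gives $d\tau=-u\,d\theta$ when $\kappa\neq0$. For $\kappa=0$ the same identity follows from $\tau=\frac14s^2\cot(\theta/2)$. This proves (6.2).

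If fewer than two $s_i$ are positive, then $H=0$. Otherwise let $R_*$ be the largest radius with $\sum\theta(s_i,R_*)=2\pi$. By (6.2), $H$ is the area of the convex polygon inscribed in a circle of radius $R_*$ with sides $\min(s_i,2R_*)$.

Call $(s_i)$ *centred* if all $s_i\le2R_*$, or if all $s_i$ vanish. The inscribed polygon then has exactly the sides $s_i$.

### 6.2 The Heron inequality

Put $B(\lambda)=\sum_{j=1}^rH(\lambda_{1j},\dots,\lambda_{nj})$.

**Theorem 1.** *The symplectic areas of the polygons in $X$ whose sides are entrywise at most $\lambda$ fill exactly the interval $[-B(\lambda),B(\lambda)]$.*

*Proof.* The product of the $r$ plane polygons just described lies in a polydisc, has sides at most $\lambda$, and has area $B(\lambda)$. Scaling $\lambda$ down and reflecting gives the whole interval. It remains to prove $\mathcal S\le B(\lambda)$.

Let $\chi$ be smooth and non-decreasing, zero on $(-\infty,0]$ and positive elsewhere. Put
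$$\varphi_i(x)=\sum_{j=1}^r\ \sum_{|I|=j}\ \prod_{l\in I}\chi(x_l^2-\lambda_{ij}^2),$$
where $I$ runs over subsets of $\{1,\dots,r\}$. This function is $W$-invariant and non-decreasing in each $|x_l|$. It vanishes exactly when the decreasing rearrangement of $(|x_l|)$ is at most $\lambda_i$.

Fix a small $\delta>0$. Let $P_N$ maximize $\mathcal S-N\sum\varphi_i$ on the compact set of polygons with $x_1=o$ and side entries at most $\lambda_{ij}+\delta$. Then $\sum\varphi_i=O(1/N)$ at $P_N$, so its sides $\lambda^N$ are at most $\lambda+o(1)$. For large $N$ it is an interior maximum, and by $G$-invariance it is critical with respect to all vertices.

By Proposition 1(a), $P_N$ is a product of acute cyclic blocks with positive side entries. No block has $\nu\le0$, since its arcs would be positive and have sum zero. So block $h$, of rank $m_h$, has a radius $R_h$. By Lemma 3 its central angles add up to at least $2\pi m_h$. Lemma 2 and (6.2) bound its area by
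$$\int_0^{R_h}\Big(\sum_{(i,j)\in h}\theta(\lambda^N_{ij},R)-2\pi m_h\Big)\,du(R).$$

We add these bounds. For a given $R$, the blocks with $R_h>R$ use the same number $M$ of entries from every side. Replacing those entries by the $M$ largest ones, the total integrand is at most
$$\sum_{j\le M}\Big(\sum_i\theta(\lambda^N_{ij},R)-2\pi\Big)\le\sum_{j\le r}\Big(\sum_i\theta(\lambda^N_{ij},R)-2\pi\Big)_+ .$$
Hence $\mathcal S(P_N)\le B(\lambda^N)$. Any polygon $P$ with sides at most $\lambda$ has $\mathcal S(P)\le\mathcal S(P_N)$. Letting $N\to\infty$ finishes the proof. ∎

For $r=1$ and $X=M_\kappa$, the theorem confirms the description of $H$ given in the Introduction.

### 6.3 The exact formula

An *admissible system* for $\lambda$ consists of:

- a decomposition $r=\sum_hm_h$;
- curvatures $k_h\ge0$;
- arrays $\ell^h\in\mathcal H_{\kappa+k_h^2}(J_{m_h})$ such that, for each $i$, the $r$ chords (5.1) of the arcs $\ell^h_{ij}$ are a rearrangement of $\lambda_i$.

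**Theorem 2.** *A polygon with sides $\lambda$ exists if and only if $\lambda$ has an admissible system. The largest symplectic area of such a polygon is*
$$A(\lambda)=\max\ \sum_h\sum_{i,j}\tau_{k_h}(\ell^h_{ij}), \tag{6.3}$$
*where the maximum is over all admissible systems. If every column of $\lambda$ is centred, then $A(\lambda)=B(\lambda)$.*

*Proof.* By (F3) and Lemma 2, each admissible system gives a polygon with sides $\lambda$ whose area is the sum in (6.3).

Conversely, suppose polygons with sides $\lambda$ exist. Repeat the construction of $P_N$ with
$$\varphi_i(x)=\sum_{l=1}^r\Big(\sum_jx_j^{2l}-\sum_j\lambda_{ij}^{2l}\Big)^2,$$
which vanishes exactly on $W\lambda_i$. A subsequence of $P_N$ converges to a polygon $P$ with sides $\lambda$ and largest area.

By Proposition 1(a), each $P_N$ with $N$ large is a product of cyclic blocks. Pass to a further subsequence on which the ranks are constant, the frames, tripotents and angles converge, and each $k_h$ converges in $[0,\infty]$. If $k_h\to\infty$, the block shrinks to a point, because $T_\kappa(\lambda_j/2)\le1/k_h$. Otherwise (4.2) passes to the limit.

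So $P$ is a product of cyclic blocks and a point. We complete the ranks to $r$ with a block of zero arcs. Lemma 2 then gives an admissible system whose sum is $\mathcal S(P)$.

The last statement follows from Theorem 1, since the product of plane polygons used there now has exactly the sides $\lambda$. ∎

Formula (6.3) involves no matrix unknowns once $\mathcal H_\nu$ is known. There are finitely many ways to distribute the entries of $\lambda$ among blocks and to choose the signs of the arcs. For each choice, $k_h$ must satisfy one scalar closing equation: $\sum\ell_{ij}=0$ if $\nu\le0$, and $\sum\sqrt\nu\,\ell_{ij}\in2\pi\mathbb Z$ if $\nu>0$. One then checks the linear inequalities of $\mathcal H_\nu$.

## 7. Existence conditions

In $M_\kappa$ itself, the sides of a triangle determine its area up to sign, whereas (2.1) allows a whole interval. We now show that the second behaviour holds in every space not of tube type. We begin with the flat case.

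**Lemma 4.** *If $V$ is not of tube type, the set $Z=\{(\xi_i)\in\prod_iK\lambda_i:\sum\xi_i=0\}$ is connected or empty.*

*Proof.* Assume $Z\ne\emptyset$, and identify $V$ with $\mathfrak p$ in the non-compact algebra $\mathfrak g=\mathfrak k\oplus\mathfrak p$. Consider $f=\frac12|\sum\xi_i|^2$ on the compact connected manifold $\prod K\lambda_i$. We claim that its Hessian has index at least $2$ at every critical point outside $Z$.

The claim implies the lemma. For a regular value $\epsilon>0$, perturb $f$ slightly on $\{f>\epsilon\}$ to a Morse function there. All indices remain at least $2$, so $\{f\le\epsilon\}$ is connected. The set $Z$ is a decreasing intersection of these compact connected sets.

*The index.* We adapt Kirwan's computation [20]. At a critical point, $\beta=\sum\xi_i$ commutes with every $\xi_i$. Suppose $\beta\neq0$. For $A_i\in\mathfrak k$, the Hessian on the tangent vector $([A_i,\xi_i])$ is
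$$\Big|\sum_i[A_i,\xi_i]\Big|^2-\sum_i\langle[A_i,\beta],[A_i,\xi_i]\rangle .$$
The components of the $A_i$ that commute with $\beta$ give a separate non-negative summand.

On $E=[\mathfrak k,\beta]$ define $\Theta_i[A,\beta]=[A,\xi_i]$, for $A$ orthogonal to the centralizer of $\beta$. These operators are self-adjoint and $\sum\Theta_i=1$. With $v_i=[A_i,\beta]$, the rest of the Hessian is
$$\Big|\sum\Theta_iv_i\Big|^2-Q(v),\qquad Q(v)=\sum\langle\Theta_iv_i,v_i\rangle .$$
The form $Q$ is positive definite on the diagonal of $E^n$. The Hessian is null on that diagonal and equals $-Q$ on its $Q$-orthogonal complement. So the index is $\sum_in_+(\Theta_i)-\dim E$, where $n_+$ counts positive eigenvalues.

Fix a Cartan subspace containing $\beta$, and move each $\xi_i$ into it by an element of $K$ fixing $\beta$. The eigenvalues of $\Theta_i$ are $\alpha(\xi_i)/\alpha(\beta)$, for the roots with $\alpha(\beta)>0$. Writing $m_\alpha$ for the multiplicities,
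$$\operatorname{ind}=\sum_{\alpha(\beta)>0}m_\alpha\big(\#\{i:\alpha(\xi_i)>0\}-1\big)=aI_1+(1+2b)I_2. \tag{7.1}$$
Here $I_1$ is the sum of the brackets over the roots $\pm\varepsilon_j\pm\varepsilon_l$, and $I_2$ is the sum over the roots $\pm\varepsilon_j$.

*Two inequalities.* Write $\beta=\sum_{j\le m}\beta_je_j$ with $\beta_j>0$, and put $c=\sum_{j\le m}e_j$ and $c'=\sum_{j>m}e_j$. Then $\xi_i=\eta_i+\zeta_i$, where $\eta_i$ lies in the Jordan algebra with unit $c$ and $\zeta_i\in V_0(c)$.

The sum $\sum\eta_i=\beta$ is positive definite. So the ranks of the positive parts of the $\eta_i$ add up to at least $m$. This says that $I_2\ge0$.

Also $\sum\zeta_i=0$. The spaces $V_0(c)$ and $V_2(c')$ have the same Weyl group. By (KLM), we may replace $(\zeta_i)$ by a closed polygon in $V_2(c')$ with the same sides. This gives a critical point in the tube-type space $V_2(c+c')$ with the same $I_1$ and $I_2$. Its index is $aI_1+I_2$, so $aI_1+I_2\ge0$.

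*Conclusion.* If $I_2\ge1$, the index (7.1) is at least $2bI_2\ge2$. If $I_2=0$, the index is even, and we must only exclude the value $0$.

Replace $\mathfrak g$ by its complexification. The same point is critical for the squared norm of the moment map on a product of coadjoint orbits. The first expression in (7.1) holds for any real semisimple Lie algebra, and it shows that the index doubles. Kirwan [20, §§4–5] proved that, on a compact connected Hamiltonian manifold, this index is the codimension of the corresponding stratum, and that only the stratum of the absolute minimum is open. The absolute minimum here is $0$, since $Z\ne\emptyset$. As $\beta\neq0$, the index is positive. ∎

**Theorem 3.** *Let $X$ be not of tube type. A polygon with sides $\lambda$ and symplectic area $\mathcal S$ exists if and only if $\lambda$ has an admissible system and $|\mathcal S|\le A(\lambda)$.*

*Proof.* Necessity is Theorem 2. For sufficiency, call $\lambda$ *generic* if its entries satisfy no non-trivial linear relation with coefficients $0,\pm1$. We first show that, for generic $\lambda$, the polygons with $x_1=o$ and sides $\lambda$ form a connected set.

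Generic side vectors are regular values of the map that sends a polygon to its sides. Otherwise, Proposition 1(b) gives a $0$-cyclic block, whose arcs are $\ell_{ij}=\pm\lambda_{ij}$. We claim that these arcs have sum zero, which contradicts genericity.

For $\kappa\le0$ this was noted in Section 5.1. For $\kappa=1$, the arcs are the angles of a loop in $\Sigma$, with some rank $m$. Add $\lambda_{i1}$ to all angles of the $i$-th step, rotating the later points by the corresponding scalar phase. Then close the loop with an extra step whose $m$ angles all equal $2\pi-\sum\lambda_{i1}>0$. Lemma 3 gives $\sum\ell_{ij}+2\pi m\ge2\pi m$. The reversed loop gives the opposite inequality, so $\sum\ell_{ij}=0$.

Now write the vertices as $x_i=\exp_o(tv_i)$, with $v_1=0$, and consider the equations
$$t^{-1}d(x_i,x_{i+1})=\lambda_i,\qquad 0<t\le1 .$$
They extend smoothly to $t=0$, where they define the flat polygon space $Z$. The solution set over $[0,1]$ is compact. Since $t\lambda$ is generic for $t>0$, the equations are regular for every $t$, including $t=0$. By Ehresmann's theorem the fibre at $t=1$ is diffeomorphic to $Z$, which is connected by Lemma 4.

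For generic $\lambda$, the set of areas is therefore an interval. It is symmetric about $0$, because $X$ has an antiholomorphic isometry.

It remains to remove genericity. The symmetric polynomials in the entries $C_\kappa(\lambda_{ij})$ of each side, or in $\lambda_{ij}^2$ when $\kappa=0$, define a real analytic map on $X^n$. This map is a submersion at a generic small product of non-degenerate plane polygons, hence on a dense open set. So polygons with generic sides are dense.

Let $P$ have sides $\lambda$ and area $A(\lambda)$, and let $|\mathcal S|<A(\lambda)$. Approximate $P$ by polygons with generic sides. Eventually each of these side vectors is also realized with area $\mathcal S$. By compactness, so is $\lambda$. The endpoints $\pm A(\lambda)$ are attained by Theorem 2 and reflection. ∎

## 8. Special cases

### 8.1 Triangles

A triple with largest entry $s_3$ is centred exactly when
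$$S_\kappa^2(s_3/2)\le S_\kappa^2(s_1/2)+S_\kappa^2(s_2/2).$$
For a centred triple, $H$ is given by Heron's formula if $\kappa=0$. For $\kappa=\pm1$ it is given by equality in (2.1).

Suppose all $r$ columns of $\lambda$ are centred, $\kappa=\pm1$, and $X$ is not of tube type. With $C_{ij}=C_\kappa(\lambda_{ij}/2)$, a triangle with sides $\lambda$ and area $\mathcal S$ exists if and only if
$$|\mathcal S|\le2\sum_{j=1}^r\arccos\frac{C_{1j}^2+C_{2j}^2+C_{3j}^2-1}{2\,C_{1j}C_{2j}C_{3j}}. \tag{8.1}$$

In rank one all blocks are plane polygons, and Theorem 3 recovers Brehm's condition for centred and non-centred sides alike. For $\kappa=-1$ the measure $du$ has total mass $1$, so $H<(n-2)\pi$. Theorem 1 thus refines the bound of [4, 5] by taking the sides into account.

### 8.2 Grassmannians and geometric phases

Let $E_1,\dots,E_n$ be matrices with orthonormal columns, representing $p$-planes in $\mathbb C^{p+q}$. The geometric phase of the cycle is
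$$\arg\prod_i\det(E_i^*E_{i+1})=\pm\mathcal S/2 \pmod{2\pi},$$
with a fixed conventional sign [6, 7]. For $q>p$, and under (3.1), Theorem 3 lists all phases compatible with given principal angles between consecutive planes. The bound $A(\lambda)$ is the same for all $q\ge p$. All sets $\mathcal H_\nu$ in (6.3) are here given by known linear inequalities.

Blocks of higher rank are really needed. Take $\kappa=0$, $p=2$, and sides $(1,0)$, $(1,0)$, $(s_1,s_2)$, with $s_1>s_2>0$ and $s_1+s_2\le2$. No triangle in a polydisc has these sides.

Write the first two sides as matrices $vw^*$ and $v'w'^*$ with unit vectors, and let $z$ be their Hermitian product. Then
$$s_1^2+s_2^2=2+2\operatorname{Re}z,\qquad s_1^2s_2^2=(1-|\langle v,v'\rangle|^2)(1-|\langle w,w'\rangle|^2),\qquad|\mathcal S|=\tfrac12|\operatorname{Im}z| .$$
The largest possible value of $|z|$ is $1-s_1s_2$. Hence
$$A=\tfrac14(s_1-s_2)\sqrt{4-(s_1+s_2)^2},$$
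and this value comes from a single block of rank two.

### 8.3 Closed curves

For a closed piecewise $C^1$ curve, let $L_j$ be the integral of the $j$-th entry of its velocity. Assume $L_1<2\pi$ if $\kappa=1$. Let $D_\kappa(L)$ be the area of the disc of perimeter $L$ in $M_\kappa$, taking the smaller disc on the sphere. Thus $L^2=4\pi D_\kappa-\kappa D_\kappa^2$.

The plane isoperimetric inequality gives $H(s_1,\dots,s_n)\le D_\kappa(\sum s_i)$. Applying Theorem 1 to finer and finer inscribed polygons, we obtain
$$|\mathcal S|\le\sum_{j=1}^rD_\kappa(L_j).$$
A product of $r$ equally oriented circles traversed at constant speeds gives equality. So this isoperimetric inequality is sharp for every vector length $(L_1,\dots,L_r)$.

## 9. Overview and concluding remarks

The existence condition of rank-one Hermitian trigonometry has a counterpart in every rank. For centred sides it is a sum of $r$ copies of the plane law. For other sides the columns can interact, and the interaction is governed by a Horn problem whose type is the sign of $\kappa+k^2$.

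Three questions remain outside these results.

1. In tube type we have determined the extreme areas, but the values between them may have gaps, as they do in $M_\kappa$.
2. In the compact case we assumed (3.1). If all $\lambda_{i1}<\pi$ but their sum is at least $2\pi$, spherical polygons with sides at most $\lambda$ already give every area modulo $4\pi$. We have not treated exactly prescribed sides in that range.
3. For $\nu>0$ we have quoted explicit inequalities for $\mathcal H_\nu(J)$ only when $J$ consists of complex Hermitian matrices. For the other Jordan algebras, (6.3) is stated in terms of loops in the Shilov boundary. Theorem 1 and formula (8.1) do not depend on this point.

The family studied in [1] also contains spaces with indefinite metric. The compatibility conditions (4.1) should have analogues there, although the compactness used in Section 6 is lost.
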